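\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal constant in the endpoint eigenfunction bound]{The Optimal High-Energy Constant in the Endpoint Eigenfunction Bound for the Planar Hermite Operator}
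\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermite functions, spectral projection, sharp constant}

\begin{abstract}
Jeong, Lee and Ryu proved that the Hermite spectral projection on $\R^2$ satisfies $\|\Pi_\lambda\|_{2\to10/3}\le C\lambda^{-1/10}$. We identify the best constant $C$ for large $\lambda$. The quantity $\lambda^{1/10}\|\Pi_\lambda\|_{2\to10/3}$ converges to $2^{3/5}$ times the norm of an Airy extension operator, and it lies strictly below this limit for all large $\lambda$. We also obtain an asymptotic formula for $\|\Pi_\lambda\|_{2\to q}$ for every $2<q<\infty$, and we describe the nearly extremal eigenfunctions. The proof combines concentration compactness with a maximum principle that compares different classical orbits.
\end{abstract}

\maketitle

\section{Introduction}

The Hermite operator $H=-\Delta+|x|^2$ on $\R^2$ has the eigenvalues $\lambda\in2\mathbb N_0+2$. We write $\Pi_\lambda$ for the orthogonal projection onto the eigenspace of $\lambda$, and $\|\Pi_\lambda\|_{2\to q}$ for its norm from $L^2(\R^2)$ to $L^q(\R^2)$.

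\subsection{Background and the main result}
After earlier work of Thangavelu \cite{Th} and Karadzhov \cite{K}, Koch and Tataru \cite{KT} showed that
\begin{equation}\label{order}
\|\Pi_\lambda\|_{2\to q}\sim\lambda^{\beta(q)},\qquad \beta(q)=\max\Big\{\frac1{2q}-\frac14,\,-\frac1{3q}\Big\},
\end{equation}
for $2\le q\le\infty$, $q\ne10/3$. At $q=10/3$ their upper bound loses a logarithm. Jeong, Lee and Ryu removed the corresponding loss in dimensions $d\ge3$ in \cite{JLR1}, and in \cite{JLR2} they proved
\begin{equation}\label{JLR}
\|\Pi_\lambda\|_{2\to10/3}\le C\lambda^{-1/10}.
\end{equation}
Xie and Zhang \cite{XZ} gave an independent proof of \eqref{JLR}.

These results settle the power of $\lambda$. Our subject is the constant. Let $D=-i\,d/dy$, and define
\[
\cA f(\zeta,y)=\Ai(\zeta+D^2)f(y)=\frac1{\sqrt{2\pi}}\int_\R\Ai(\zeta+\eta^2)\widehat f(\eta)e^{iy\eta}\,d\eta .
\]
This is the extension operator for the Stark equation $\Delta u=\zeta u$. Put
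\[
\bA_q=\|\cA\|_{L^2(\R)\to L^q(\R^2)} .
\]

\begin{thm}\label{thm:main}
The constant $\bC=2^{3/5}\bA_{10/3}$ is finite, and
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\lambda^{1/10}\|\Pi_\lambda\|_{2\to10/3}=\bC .
\end{equation}
Moreover, there are $c_0,\lambda_0>0$ such that
\begin{equation}\label{strict}
\|\Pi_\lambda\|_{2\to10/3}\le\big(\bC-c_0\lambda^{-1/9}\big)\lambda^{-1/10},\qquad\lambda\ge\lambda_0 .
\end{equation}
\end{thm}

Thus \eqref{JLR} holds for all large $\lambda$ if and only if $C\ge\bC$. The description of $\bC$ is variational. We show that $\bC>1.048$, but we have no closed formula for it. We also do not decide whether \eqref{JLR} holds with $C=\bC$ for the finitely many $\lambda<\lambda_0$.

\subsection{Other exponents and extremal eigenfunctions}
Throughout the paper,
\[
a=\frac q2-1,\qquad m_q=\frac1\pi\int_0^\pi|\cos\varphi|^q\,d\varphi,\qquad\kappa_q=2\Big(\frac2\pi\Big)^{q/2}m_q .
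\]
For $f\in L^2(\R)$ let $f_s=e^{isD^2/2}f$. For $2<q\le10/3$ set
\[
\cJ(f)=\int_0^\infty\frac{\|f_s\|_q^q\,ds}{s^a(1+s^2)^{1-a}},\qquad
\bB_q=\sup\{\cJ(f):f\text{ real},\ \|f\|_2=1\}.
\]

\begin{thm}\label{thm:all}
For $2<q<\infty$,
\[
\lim_{\lambda\to\infty}\lambda^{-\beta(q)}\|\Pi_\lambda\|_{2\to q}=\bC_q:=
\begin{cases}(\kappa_q\bB_q)^{1/q},&2<q<10/3,\\[2pt]
2^{\frac12+\frac1{3q}}\bA_q,&10/3\le q<\infty.\end{cases}
\]
\end{thm}

At $q=10/3$ the order $\lambda^{-1/10}$ is attained by many different eigenfunctions, among them the Gaussian beams along all classical orbits. The sharp constant is much more selective.

\begin{thm}\label{thm:ext}
Let $10/3\le q<\infty$, and let $u_\lambda$ be real $L^2$-normalized eigenfunctions with $\|u_\lambda\|_q/\|\Pi_\lambda\|_{2\to q}\to1$. After suitable rotations, the probability measures proportional to $|u_\lambda(\sqrt\lambda x)|^q\,dx$ converge weakly to $\frac12(\delta_{e_1}+\delta_{-e_1})$.
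\end{thm}

Proposition \ref{prop:one} gives more for every $2<q<\infty$: along a subsequence, nearly extremal eigenfunctions converge strongly to a single profile attached to a diameter. We do not know whether $\bA_{10/3}$ is attained.

\subsection{Strategy of the proof}\

\smallskip\noindent\emph{Concentration.}
We expand in polar coordinates and use asymptotics for the radial modes, as Xie and Zhang \cite{XZ} do. By the estimates of \cite{KT,JLR2}, an eigenfunction saturating \eqref{order} is large on one dyadic annulus. An $L^4$ argument in the tradition of Fefferman \cite{F} then produces a nonzero weak limit. It lives at the Airy scale, on a diameter, on the circular orbit, or on an ellipse. This step is an analogue of Sogge's Kakeya--Nikodym criterion \cite{S} and of the extraction of profiles for Strichartz estimates \cite{MV}.

\smallskip\noindent\emph{Comparison of orbits.}
The missing mass method of Lieb \cite{L} and Brezis--Lieb \cite{BL} reduces matters to one profile. Its norm involves the average $m_q$ of a fast oscillation, as in \cite{FLS,FS}. The contribution of an ellipse turns out to be a circular mean of a homogeneous function, and so it obeys a maximum principle in the eccentricity. This shows that ellipses and circles lose to diameters.

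\smallskip\noindent\emph{The strict inequality.}
The Euler--Lagrange equation gives two angular derivatives of an exact maximizer. We use them to compare the maximizer with a solution of the Stark equation, with an error smaller than the gain coming from the interior of the disc.

\subsection*{Organization of the paper}
Section \ref{sec:radial} treats the radial modes. Profiles are extracted in Section \ref{sec:conc}, evaluated in Section \ref{sec:profile} and compared in Section \ref{sec:compare}. Section \ref{sec:asymp} proves Theorems \ref{thm:all} and \ref{thm:ext}, and hence \eqref{limit}. Section \ref{sec:strict} proves \eqref{strict}.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\lambda$, and $A\sim B$ if also $B\lesssim A$. Dependence on $\lambda$ is usually suppressed, and unlabelled limits are taken along a sequence $\lambda\to\infty$. The $\ell^2$ and $L^2(\R)$ norms are denoted by $\|\cdot\|$. We put $f^\sigma(y)=\sigma^{1/2}f(\sigma y)$ and $H_1=(D^2+y^2)/2$. The normalized Hermite functions on $\R$ are $h_n$, and $\T=[-\pi,\pi]$.

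\section{Reduction to the radial modes}\label{sec:radial}

\subsection{Polar coordinates}
Write $\lambda=2N+2=4L$ and
\[
x=\sqrt{2L(1+z)}\,\big(\cos\tfrac\theta2,\sin\tfrac\theta2\big),\qquad z>-1 .
\]
Let $k\in\{-N/2,-N/2+1,\dots,N/2\}$ and $n=N/2-|k|$. Let $\ell_k(z)$ be the multiple of the Laguerre function $(1+z)^{|k|}e^{-Lz}\mathrm L_n^{2|k|}(2L(1+z))$ which has norm one in $L^2(-1,\infty)$ and is positive for large $z$. The eigenfunctions are
\[
u=L^{-1/2}Uc,\qquad Uc(z,\theta)=(2\pi)^{-1/2}\sum_kc_k\ell_k(z)e^{ik\theta},\qquad\|u\|_2=\|c\| .
\]
Rotations act by $c_k\mapsto e^{ik\theta_0}c_k$. The function $u$ is real exactly when $c_{-k}=\overline{c_k}$, and we then call $c$ \emph{symmetric}. For real $u_1,u_2$ we have $\|u_1+iu_2\|_q^2\le\|u_1\|_q^2+\|u_2\|_q^2$. Hence $\|\Pi_\lambda\|_{2\to q}$ and $\bA_q$ can be computed on real functions.

For $\Omega\subset(-1,\infty)\times\T$ put
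\[
\cN(c;\Omega)=\lambda^{-q\beta(q)}L^{-a}\int_\Omega|Uc|^q\,dz\,d\theta .
\]
A set $Z$ of values of $z$ stands for $Z\times\T$, and we omit $\Omega$ when it is the whole domain. Then $\cN(c)=\lambda^{-q\beta(q)}\|u\|_q^q\lesssim\|c\|^q$.

\subsection{Known estimates}
Let $t_*=L^{-1/3}$. For $t_*\le t\le1$ and $R\ge4$ define
\begin{gather*}
Z(t,R)=\{z>-1:R^{-1}t^2\le(1-z)_++t_*^2\le Rt^2\},\\
\|G\|_{p,t,R}^p=L^{\frac{2-p}4}\,t^{\frac{3p-10}4}\int_{Z(t,R)\times\T}|G|^p .
\end{gather*}
These norms satisfy H\"older's interpolation inequality in $p$. In our variables, \cite[Theorem 3]{KT} gives
\begin{equation}\label{KT}
\|Uc\|_{p,t,R}\lesssim_R\|c\|\quad\text{if }2\le p\le6,\text{ or if }t=t_*\text{ and }2\le p<\infty .
\end{equation}
For $b_t=\cN(c;Z(t,4))^{1/q}$ and $\|c\|\lesssim1$, the same theorem gives some $\gamma=\gamma(q)>0$ with
\begin{equation}\label{decay}
b_t\lesssim t^\gamma\quad(q<10/3),\qquad b_t\lesssim(t_*/t)^\gamma\quad(q>10/3).
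\end{equation}
For $q=10/3$ we use \cite[Theorem 1.2]{JLR2}. If $\chi_\mu$ is the indicator of the set $\{\mu<1-\lambda^{-1/2}|x|\le2\mu\}$, it states that
\[
\|\chi_\mu\Pi_\lambda\chi_{\mu'}\|_{10/7\to10/3}\lesssim\lambda^{-1/5}(\mu'/\mu)^{1/20}
\]
for dyadic $C\lambda^{-2/3}<\mu'\le\mu\le C^{-1}$. By Schur's test,
\[
\Big\|\Pi_\lambda\sum_\mu\chi_\mu g_\mu\Big\|_2^2\lesssim\lambda^{-1/5}\sum_\mu\|g_\mu\|_{10/7}^2 .
\]
We dualize, and use \eqref{KT} for the $O(1)$ remaining regions. Together with \eqref{decay}, this gives for every $2<q<\infty$
\begin{equation}\label{l2sum}
\sum_{t\text{ dyadic}}b_t^2\lesssim1 .
\end{equation}

A \emph{scale} is a sequence $t$ of one of three kinds: \emph{interior} if $t=1$, \emph{intermediate} if $t\to0$ and $t/t_*\to\infty$, and \emph{boundary} if $t=t_*$. Every sequence in $[t_*,1]$ has a subsequence comparable to a scale. The \emph{admissible} scales are the interior one if $q<10/3$, the boundary one if $q>10/3$, and all of them if $q=10/3$.

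At an admissible scale, $\cN(c;Z(t,R))$ is a constant multiple of $\|Uc\|_{q,t,R}^q$, and \eqref{KT} holds for some $p>q$. So there is $\gamma>0$ with
\begin{equation}\label{2toq}
\cN(c;\Omega)\lesssim_R\|1_\Omega Uc\|_{2,t,R}^\gamma,\qquad\Omega\subset Z(t,R)\times\T,\quad\|c\|\lesssim1 .
\end{equation}

\subsection{Asymptotics of the radial modes}
Put $\xi=k/L$, $r=\sqrt{1-\xi^2}$ and $Q=r^2-z^2$. Laguerre's equation and the virial identity $\||x|u\|_2^2=\frac\lambda2\|u\|_2^2$ read
\begin{equation}\label{ode}
((1+z)\partial_z)^2\ell_k+L^2Q\,\ell_k=0,\qquad\int z\,\ell_k^2\,dz=0 .
\end{equation}
For $|z|<r$ define
\[
S(z,\xi)=\int_z^r\frac{\sqrt{r^2-v^2}}{1+v}\,dv,\qquad\phi(z,k)=LS(z,\xi)-\frac\pi4,\qquad\tilde\ell_k=\sqrt{\frac2\pi}\,Q^{-\frac14}\cos\phi ,
\]
and let $\tilde\ell_k=0$ elsewhere. If $z=r\cos\tau$ with $0<\tau<\pi$, differentiation gives
\begin{equation}\label{phase}
-S_\xi=2\arctan\Big(\frac\xi{1+r}\tan\frac\tau2\Big),\qquad
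-S_{\xi\xi}=\frac{r^2-z}{r^2\sqrt Q},\qquad S_{z\xi\xi}=\frac{1-z}{Q^{3/2}} .
\end{equation}
Finally, set
\[
K_*=(2L)^{2/3},\qquad\zeta=2^{-1/3}L^{2/3}(z-1),\qquad\ell_k^\circ(z)=(2L)^{1/6}\Ai(\zeta+k^2/K_*^2).
\]

\begin{lem}\label{lem:radial}
Fix $R\ge4$.
\begin{enumerate}
\item[(a)] If $Lr^2\to\infty$, then $\|\ell_k-\tilde\ell_k\|_{L^2}\to0$.
\item[(b)] If $t$ is intermediate, then $\sup_kt^{-1}\int_{Z(t,R)}|\ell_k-\tilde\ell_k|^2\to0$.
\item[(c)] $\sup_kt_*^{-1}\int_{Z(t_*,R)}|\ell_k-\ell_k^\circ|^2\to0$.
\item[(d)] If $n=N/2-|k|$ is fixed, then $L^{-1/4}\ell_k(L^{-1/2}\,\cdot\,)\to h_n$ in $L^2(\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda=Lr^2$, $z=rv$ and $\varrho=r^{-1}\log(1+rv)$. Then $\partial_\varrho^2\ell_k=\Lambda^2p\,\ell_k$ with $p=v^2-1$. Let $X$ have the sign of $z-r$ and satisfy
\[
\tfrac23|X|^{3/2}=\Lambda\Big|\int_1^v\frac{|v'^2-1|^{1/2}}{1+rv'}\,dv'\Big| .
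\]
Olver's turning point theorem \cite[Chapter 11, Theorem 3.1]{O} gives a constant $C_k>0$ such that
\begin{equation}\label{olver}
\ell_k=C_k\sqrt2\,|X/Q|^{\frac14}\Big(\Ai(X)+O(\Upsilon/\Lambda)(1+|X|)^{-\frac14}e^{-\frac23X_+^{3/2}}\Big)
\end{equation}
on any half-line $v\ge v_0>-1$ on which the error control integral
\[
\Upsilon=\int\Big||p|^{-\frac14}\partial_\varrho^2|p|^{-\frac14}-\tfrac5{16}\Lambda^2|p|^{\frac12}|X|^{-3}\Big|\,d\varrho
\]
is at most $\Lambda$. For $v_0=-1+\ep$ we have $\Upsilon\lesssim_\ep1$. Indeed, on $v\le2$ the function $p$ ranges over a compact smooth family indexed by $r\in[0,1]$, with one simple zero. On $v\ge2$ the first term contributes $O(\int_2^\infty v^{-2}dv)$, and the second is a multiple of the derivative of the bounded monotone function $\Lambda X^{-3/2}$. Since $|X|\lesssim\Lambda^{2/3}$ for $|v|\le1$, the asymptotics of $\Ai$ give, for large $\Lambda$,
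\begin{equation}\label{wkb}
|C_k^{-1}\ell_k-\tilde\ell_k|\lesssim_\ep|Q|^{-\frac14}(1+|X|)^{-1}e^{-X_+},\qquad v\ge-1+\ep .
\end{equation}

Let $\Lambda\to\infty$. We have $|X|\gtrsim\Lambda^{2/3}\min(|v-1|,|v-1|^{2/3})$, so the right side of \eqref{wkb} tends to zero in $L^2((1+|v|)\,dz)$. Also $\tilde\ell_k^2\,dz$ converges weakly to $\pi^{-1}(1-v^2)^{-1/2}dv$. The virial identity therefore gives
\[
(1-\ep)\int_{v<-1+\ep}\ell_k^2\,dz\le\int_{v\ge-1+\ep}v\,\ell_k^2\,dz=C_k^2\big(O(\sqrt\ep)+o(1)\big).
\]
Hence $1=C_k^2(1+O(\sqrt\ep)+o(1))$ for every $\ep$. So $C_k\to1$, and (a) follows.

In (b) and (c) only $z\ge3/4$ matters. If $r<1/2$, then $Q\le-1/10$ for $z\ge3/5$, and comparison with an exponential in \eqref{ode} gives $\|\ell_k\|_{L^2(3/4,\infty)}\lesssim e^{-cL}$. These modes are negligible. If $r\ge1/2$, the square of the right side of \eqref{wkb} has integral $O(t_*)$ over $z\ge3/4$, while $\int_{Z(t,R)}\tilde\ell_k^2\lesssim t$. This proves (b).

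Near $(z,\xi)=(1,0)$ we have
\begin{equation}\label{langer}
X=-L^{2/3}Q\,b(z,\xi^2),\qquad b\text{ smooth},\quad b(1,0)=4^{-2/3}.
\end{equation}
If $k/K_*$ is bounded, then $X=\zeta+k^2/K_*^2+o(1)$ locally uniformly in $\zeta$, and (c) follows from \eqref{olver} by dominated convergence. If $|k|/K_*\to\infty$, then $X\to\infty$ uniformly on $Z(t_*,R)$, and both $\ell_k$ and $\ell_k^\circ$ have mass $o(t_*)$ there.

Finally, (d) holds pointwise by Stirling's formula and the classical limit of Laguerre polynomials to Hermite polynomials. Both sides have norm one, so it holds in $L^2$.
\end{proof}

\section{Concentration of eigenfunctions with large norm}\label{sec:conc}

\subsection{Frames and profiles}
For $K\ge1$ and $k_0\in\R$ define the contraction
\[
(P_{K,k_0}f)_k=K^{1/2}\int_{|k_0+K\eta-k|\le1/2}\widehat f(\eta)\,d\eta .
\]
If $\widehat f\in C_c^\infty$ and $K\to\infty$, it equals $K^{-1/2}\widehat f((k-k_0)/K)$ up to $o(1)$ in $\ell^2$.

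A \emph{frame} is a sequence of real-linear maps $\Gamma$ from a space $\cH$ to symmetric sequences, of one of the following types. In (A) and (B), $\cH$ is the real space $L^2(\R)$. In (C) and (E) it is the complex one.
\begin{enumerate}
\item[(A)] $\Gamma=P_{K,0}$ with $K=K_*$. The scale is $t=t_*$.
\item[(B)] $\Gamma=P_{K,0}$ with $K=\sqrt{L/t}$. The scale $t$ is interior or intermediate. We put $k_0=\xi_0=0$ and $r_0=1$.
\item[(C)] $(\Gamma f)_{N/2-n}=2^{-1/2}\langle f,h_n\rangle$ for $0\le n<N/2$, extended symmetrically, and by zero at $k=0$. The scale is $t=1$, and we put $K=1$.
\item[(E)] $\Gamma f=2^{-1/2}(P_{K,k_0}f+P_{K,-k_0}\bar f)$. The scale $t$ is interior or intermediate. With $\xi_0=k_0/L$ and $r_0=(1-\xi_0^2)^{1/2}$ we require
\[
K=r_0\sqrt{L/t}\to\infty,\qquad k_0/K\to\infty,\qquad\xi_0\lesssim t .
\]
\end{enumerate}
In all cases $\|\Gamma f\|\to\|f\|$. Let $\cD\subset\cH$ be the dense class of finite Hermite sums in case (C), and of functions with $\widehat f\in C_c^\infty$ otherwise.

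A bounded symmetric sequence $c$ has the \emph{profile} $f\in\cH$ if $\langle c,\Gamma g\rangle\to\Re\langle f,g\rangle$ for all $g\in\cH$. A profile always exists along a subsequence. In cases (A), (B), (E), symmetry shows that the profile is zero if and only if $\langle c,P_{K,\pm k_0}g\rangle\to0$ for all complex $g$ (with $k_0=0$ in case (A)).

\begin{prop}\label{prop:conc}
Let $t$ be an admissible scale, and let $c$ be bounded and symmetric. Suppose that $\cN(c;Z(t,R))\not\to0$ for some $R$. Then, along a subsequence and after rotations, $c$ has a nonzero profile in a frame of scale $t$.
\end{prop}

\subsection{Decomposition into cells}\label{sub:cells}
Let $t$ be interior or intermediate. Fix $R$, then $\ep<1/(2R)$, and then $\ep'$ small in terms of $\ep$ and $R$. We use the following intervals $I$, with centers $z_I$.
\begin{itemize}
\item If $t=1$, partition $\{0<|z|<1\}$ into intervals with $|I|\sim\ep'|z_I|$. Put $\rho_I=|z_I|$ and $K_I=\rho_I\sqrt L$.
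\item If $t$ is intermediate, partition $Z(t,R)$ into intervals with $|I|\sim\ep't^2$. Put $\rho_I=t$ and $K_I=\sqrt{L/t}$.
\end{itemize}
Define
\begin{gather*}
J_I=\{k\in\R:\ep\rho_I^2\le Q(z_I,k/L)\le\ep^{-1}\rho_I^2\},\\
\cO_Ic=1_I(z)\sum_{k\in J_I}c_kQ^{-\frac14}e^{i\phi(z,k)+ik\theta},
\end{gather*}
and discard those $I$ for which $J_I$ is empty. In the rest of this section implicit constants may depend on $\ep$ and $R$, while $C_R$ does not depend on $\ep$. If $t=1$, then $r\sim\rho_I$ on $J_I$. So in both cases each $k$ lies in $O(1)$ of the sets $J_I$.

Call a bounded sequence $c$ \emph{regular} if $t$ is intermediate, or if $Lr^2\to\infty$ uniformly on the support of $c$. Then $K_I\to\infty$ uniformly over the intervals with $\cO_Ic\ne0$. For regular symmetric $c$,
\begin{equation}\label{approx}
\limsup\Big\|Uc-\pi^{-1}\Re\sum_I\cO_Ic\Big\|_{2,t,R}\le C_R\,\ep^{1/4}.
\end{equation}
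Indeed, by Parseval's identity in $\theta$ it suffices to check this mode by mode. Lemma \ref{lem:radial} replaces $\ell_k$ by $\tilde\ell_k$. If $t=1$, the omitted $z=rv$ satisfy $1-v^2=O(\ep)$ or $v^2=O(\ep)$. Otherwise they satisfy $Q\le2\ep t^2$. In both cases the omitted part of $t^{-1}\int Q^{-1/2}dz$ is $O(\sqrt\ep)$.

On the product of $2I$ and the convex hull of $J_I$, we have $Q\gtrsim\rho_I^2$ and $1-z\sim t^2$. So \eqref{phase} gives there
\begin{equation}\label{curv}
\phi_{zkk}>0,\qquad|I|^j|\partial_z^j\phi_{zkk}|\lesssim\phi_{zkk}\quad(j=1,2).
\end{equation}
At the points of this set with $\operatorname{dist}(k,J_I)\le K_I^2$ we have $Q\sim\rho_I^2$, and hence
\begin{equation}\label{size}
|I|\phi_{zkk}\sim K_I^{-2},\qquad|\phi_{kk}|\lesssim K_I^{-2}.
\end{equation}
Note also that $\rho_I^{-2}|I|K_I\sim\sqrt{L/t}$.

\begin{lem}\label{lem:bil}
Let $c,d$ be supported in $J_I$, and let $1\le M\le K_I$. Then
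\[
\sqrt{\frac tL}\int|\cO_Ic\;\cO_Id|^2\,dz\,d\theta\lesssim\frac1M\|c\|^2\|d\|^2+M\sum_{|k-k'|\le MK_I}|c_k|^2|d_{k'}|^2 .
\]
\end{lem}

\begin{proof}
Expand the product and use Parseval's identity to fix $k+k'=j$. For each $j$ there are $O(MK_I)$ pairs with $|k-k'|\le MK_I$. By Cauchy--Schwarz they give the second term.

Consider the pairs with $k-k'>MK_I$; the opposite case is the same. Put $\psi_k=\phi(z,k)+\phi(z,j-k)$. For two such pairs with $k_1<k_2$, \eqref{curv} and \eqref{size} give
\[
\partial_z(\psi_{k_2}-\psi_{k_1})=\int_{k_1}^{k_2}\!\int_{j-k}^k\phi_{zkk}(z,l)\,dl\,dk\gtrsim\frac{(k_2-k_1)M}{K_I|I|}.
\]
By \eqref{curv}, the next two $z$-derivatives are bounded by $|I|^{-1}$ and $|I|^{-2}$ times this one. Insert a smooth majorant of $1_I$ supported in $2I$, and integrate by parts twice. The entries of the Gram matrix of these terms are then
\[
O\big(\rho_I^{-2}|I|\,(1+|k_1-k_2|M/K_I)^{-2}\big).
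\]
Its row sums are $O(\rho_I^{-2}|I|K_I/M)$, and Schur's test gives the first term.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}
We may assume $\cN(c;Z(t,R))\gtrsim1$.

\smallskip\noindent\emph{The boundary scale.}
Put $y=K_*\theta$ and
\[
\cA_Lc(\zeta,y)=(2\pi K_*)^{-1/2}\sum_kc_k\Ai(\zeta+k^2/K_*^2)e^{iky/K_*}.
\]
The set $Z(t_*,R)$ is a fixed half-line in $\zeta$, and $\|G\|_{p,t_*,R}$ is a constant multiple of the $L^p(d\zeta\,dy)$ norm of $L^{-1/2}G$ there. By Lemma \ref{lem:radial}(c),
\begin{equation}\label{airyapprox}
\|Uc-(2L)^{1/2}\cA_Lc\|_{2,t_*,R}\to0 .
\end{equation}
On this region $\cA_Lc$ is bounded in $L^2\cap L^\infty$, and it tends to zero uniformly as $\zeta\to\infty$. By \eqref{KT} and interpolation, there are points $(\zeta_L,y_L)$ with $\zeta_L$ bounded and $|\cA_Lc(\zeta_L,y_L)|\gtrsim1$. Rotate so that $y_L=0$, and let $\zeta_L\to\zeta_0$ along a subsequence. Then $\langle c,P_{K_*,0}g\rangle\not\to0$ for $\widehat g(\eta)=\Ai(\zeta_0+\eta^2)$.

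\smallskip\noindent\emph{The other scales.}
If $t=1$ and $c_{N/2-n}\not\to0$ for some fixed $n$, there is a nonzero profile of type (C). Otherwise $c$ is regular after a change of size $o(1)$ in $\ell^2$. Put
\[
[c]=\sup K_I^{-1/2}\Big|\sum_{k\in W}c_ke^{ik\theta}\Big|,
\]
where the supremum is over $\theta$, $I$ and intervals $W\subset J_I$ of length at most $K_I$. On such a $W$, \eqref{size} shows that $\phi(z,\cdot)$ is linear up to a function of bounded variation. Summation by parts gives $|\cO_I(1_Wc)|\lesssim\rho_I^{-1/2}K_I^{1/2}[c]$.

Split $J_I$ into intervals $W$ of length $K_I$, with at most two shorter ones. There are $O(1/\delta)$ of them with $\|1_Wc\|^2>\delta$. For these we combine the pointwise bound with Parseval's identity, and to the others we apply Lemma \ref{lem:bil}. Summing in $I$, we obtain for fixed $M$, $\delta$ and large $L$
\[
\Big\|\sum_I\cO_Ic\Big\|_{4,t,R}^4\lesssim\delta^{-2}[c]^2+M^{-1}+M^2\delta .
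\]

Suppose that $[c]\to0$. Then $\sum_I\cO_Ic$ tends to zero in $\|\cdot\|_{4,t,R}$ and is bounded in $\|\cdot\|_{2,t,R}$, so it tends to zero in $\|\cdot\|_{q,t,R}$. By \eqref{KT}, the difference in \eqref{approx} has $\|\cdot\|_{4,t,R}$ norm at most $C_R+o(1)$. Interpolation gives $\limsup\cN(c;Z(t,R))\le C_R\ep^\gamma$ with $\gamma>0$, which is false for small $\ep$.

Fix such an $\ep$. Along a subsequence, after rotations, there are $I$ and $W$ with $K_I^{-1/2}|\sum_Wc_k|\gtrsim1$. By symmetry we may assume that $W$ contains a point $k_0\ge0$. Then $\xi_0\lesssim t$ and $K=r_0\sqrt{L/t}\sim K_I\to\infty$. Pass to a further subsequence. If $k_0/K\to\infty$, use the frame (E). If $k_0/K$ is bounded, then $r_0\to1$, and we use the frame (B), resetting $k_0=0$. In either case $K^{-1/2}1_W=P_{K,k_0}g+o(1)$ along a subsequence, where $\widehat g$ is the indicator of a bounded interval. So the profile is not zero. \qed

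\section{Estimates for a single profile}\label{sec:profile}

For a Schwartz function $f$ and $2<q\le10/3$ define, on $\mathbb C\setminus\{0\}$ and on the closed unit disc respectively,
\[
\Phi_f(\varrho e^{i\psi})=\varrho^{-a}\|e^{i\psi H_1}f\|_q^q,\qquad V_f(p)=\frac14\int_0^{2\pi}\Phi_f(p+e^{i\tau})\,d\tau .
\]
Mehler's formula gives $|e^{i\psi H_1}f(y)|=|\cos\psi|^{-1/2}|f_{\tan\psi}(y/\cos\psi)|$. Therefore
\begin{equation}\label{lens}
\Phi_f(\alpha_1+i\alpha_2)=|\alpha_1|^{-a}\|f_{\alpha_2/\alpha_1}\|_q^q .
\end{equation}
For $q=10/3$ we also use $\cJ_0(f)=\int_0^\infty s^{-2/3}\|f_s\|_q^q\,ds$. Since $\|(f^\sigma)_s\|_q^q=\sigma^a\|f_{\sigma^2s}\|_q^q$, the functional $\cJ_0$ is dilation invariant, and $\cJ(f^\sigma)$ increases to $\cJ_0(f)$ as $\sigma\to\infty$. So $\bB_{10/3}$ is also the supremum of $\cJ_0$ over real unit vectors.

\begin{prop}\label{prop:profile}
Let $\Gamma$ be a frame of admissible scale $t$.
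\begin{enumerate}
\item[(i)] For $f\in\cH$ and $\delta>0$ there are sets $\Omega$ with $\limsup\cN(\Gamma f;\Omega^c)\le\delta$, such that $\cN(w;\Omega)\to0$ for every bounded symmetric $w$ with profile zero.
\item[(ii)] Let $f\in\cD$ and $\sigma=t^{-1/2}$. According to the type of $\Gamma$,
\begin{align*}
&\text{\rm(A)}\ \ \cN(\Gamma f)\to2^{\frac q2+\frac13}\|\cA f\|_q^q,&&\text{\rm(B)}\ \ \cN(\Gamma f)\to\kappa_q\lim\cJ(f^\sigma),\\
&\text{\rm(C)}\ \ \cN(\Gamma f)\to\kappa_qV_f(0),&&\text{\rm(E)}\ \ \cN(\Gamma f)\le\kappa_qV_{f^\sigma}(ir_0)+o(1).
\end{align*}
\end{enumerate}
\end{prop}

Since $\cN(c)\lesssim\|c\|^q$, part (ii) and Fatou's lemma show that $\bA_q<\infty$ for $q\ge10/3$ and $\bB_q<\infty$ for $q\le10/3$. By density, formulas (A) and (B) then hold for all $f\in\cH$.

We first show that a profile does not contribute at other scales.

\begin{lem}\label{lem:tight}
For $f\in\cD$, we have $\lim_{R\to\infty}\limsup\cN(\Gamma f;Z(t,R)^c)=0$.
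\end{lem}

\begin{proof}
For $q\ne10/3$ this follows from \eqref{decay}. Suppose that it fails for $q=10/3$. By \eqref{l2sum}, along a subsequence there is a scale $t'$ with $|\log(t'/t)|\to\infty$ and $\cN(\Gamma f;Z(t',R))\gtrsim1$ for some $R$. By Proposition \ref{prop:conc}, rotations of $\Gamma f$ have a nonzero profile in a frame $\Gamma'$ of scale $t'$.

Every frame has $K\lesssim\sqrt{L/t}$, and $K\sim\sqrt{L/t}$ if $t\to0$. So the parameters of the two frames satisfy $|\log(K'/K)|\to\infty$. Now $\Gamma f$ has $O(K)$ nonzero entries, each of size $O(K^{-1/2})$, and likewise for $\Gamma'g$ with $g$ in the dense class. Hence $\sum_k|(\Gamma f)_k(\Gamma'g)_k|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
By density we may take $f\in\cD$ in (i) as well. For large $M$ we construct sets $\Omega_M\subset Z(t,R_M)\times\T$ and an explicit function $G$, with $1_{\Omega_M}G$ bounded in every norm $\|\cdot\|_{p,t,R}$, such that for each $R$
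\begin{gather}
\lim_{M\to\infty}\limsup\|1_{\Omega_M^c}U\Gamma f\|_{2,t,R}=0,\qquad\|1_{\Omega_M}(U\Gamma f-G)\|_{2,t,R}\to0,\label{model}\\
\|1_{\Omega_M}Uw\|_{2,t,R}\to0\quad\text{if $w$ has profile zero.}\label{null}
\end{gather}
Then (i) follows from \eqref{2toq} and Lemma \ref{lem:tight}. By interpolation, we may compute $\cN(\Gamma f)$ by integrating $|G|^q$ over $\Omega_M$ and letting first $L$ and then $M$ tend to infinity.

\smallskip\noindent\emph{Type} (A).
Take $y=K_*\theta$, $\Omega_M=\{|\zeta|,|y|\le M\}$ and $G=(2L)^{1/2}\cA f(\zeta,y)$. Poisson summation and \eqref{airyapprox} give \eqref{model}. If $w$ has profile zero, then $\cA_Lw\to0$ pointwise and boundedly on $\Omega_M$, which gives \eqref{null}. Changing variables yields the value in (ii).

\smallskip\noindent\emph{Type} (C).
Take $y=L^{1/2}z$, $\Omega_M=\{|y|\le M\}$ and
\[
G=\pi^{-1/2}L^{1/4}\Re\big(e^{iL\theta}e^{-i\theta H_1}f(y)\big).
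\]
Lemma \ref{lem:radial}(d) gives \eqref{model}. If $w$ has profile zero, then $w_{\pm(N/2-n)}\to0$ for each $n$. By Lemma \ref{lem:radial}(a), the modes with $n\to\infty$ have mass $o(1)$ on $\Omega_M$. This gives \eqref{null}. Averaging the oscillation $e^{iL\theta}$ gives
\[
\cN(\Gamma f)\to2^a\pi^{-q/2}m_q\int_0^{2\pi}\|e^{-i\theta H_1}f\|_q^q\,d\theta=\kappa_qV_f(0).
\]

\smallskip\noindent\emph{Types} (B) \emph{and} (E).
Write $z=r_0\cos\tau$, and let $E_M$ be the set of $z$ with
\[
t/M\le\tan(\tau/2)\le Mt,\qquad|\cos\tau|\ge1/M .
\]
Put $Q_0=r_0^2\sin^2\tau$, $\phi_0=\phi(z,k_0)$, $\Theta=-S_\xi(z,\xi_0)$ and
\[
s=\frac{r_0-\cos\tau}{t\sin\tau}.
\]
Then $|s|\lesssim M$ on $E_M$. Let $k=\pm k_0+K\eta$ with $\eta$ bounded. The conditions on the frame give $r^2-r_0^2=o(r_0^2t^2)$. So by \eqref{phase} and Taylor's formula, uniformly on $E_M$,
\begin{equation}\label{taylor}
Q/Q_0\to1,\qquad\phi(z,k)=\phi_0\mp K\eta\,\Theta-s\eta^2/2+o(1).
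\end{equation}
Let $y_\pm=K(\theta\mp\Theta)$ and $\Omega_M^\pm=\{z\in E_M,\ |y_\pm|\le M^2\}$. Put $\Omega_M=\Omega_M^+\cup\Omega_M^-$ and
\[
G=\begin{cases}(2K/\pi)^{1/2}Q_0^{-1/4}\Re\big(e^{i\phi_0}f_{-s}(K\theta)\big)&\text{in case (B)},\\[3pt]
(K/\pi)^{1/2}Q_0^{-1/4}\sum_\pm\Re\big(e^{i(k_0\theta\pm\phi_0)}f_{\mp s}(y_\pm)\big)&\text{in case (E)}.\end{cases}
\]
On $E_M$ the angle $\Theta$ stays away from $\pi$. Lemma \ref{lem:radial}, \eqref{taylor} and Poisson summation give $\|1_{E_M}(U\Gamma f-G)\|_{2,t,R}\to0$. Since $\tilde\ell_k^2\,dz$ is at most twice the arcsine law on $(-r,r)$, the complement of $E_M$ contributes $O(1/M)+o(1)$ to $\|U\Gamma f\|_{2,t,R}^2$. Finally $\|yf_s\|\lesssim1+|s|$, so $f_s$ has mass $O(M^{-2})$ on $|y|>M^2$. This proves \eqref{model}.

In case (B), $|d\phi_0/ds|\sim_MLt^3\to\infty$, and we average the oscillation in $s$. The normalized integral of $|G|^q$ becomes a truncation of
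\[
2^a(2/\pi)^{q/2}m_q\,t^{-a/2}\int_0^\pi(\sin\tau)^{-a}\|f_{-s}\|_q^q\,d\tau=\kappa_q\cJ(f^\sigma).
\]
Here we used $ts=\tan(\tau/2)$ and $|f_{-s}|=|f_s|$. The truncation disappears as $M\to\infty$.

In case (E), $K\Theta\sim_MK\xi_0t\to\infty$, so the two terms of $G$ separate. Since $k_0/K\to\infty$, we may average the oscillation in $y_\pm$, uniformly in $z\in E_M$. We obtain a truncation of
\[
2^a\pi^{-q/2}m_q\,t^{-a/2}\int_0^\pi(\sin\tau)^{-a}\big(\|f_s\|_q^q+\|f_{-s}\|_q^q\big)\,d\tau .
\]
By \eqref{lens} this equals $\kappa_qV_{f^\sigma}(ir_0)$.

It remains to prove \eqref{null}. We treat $\Omega_M^+$; for $\Omega_M^-$ one replaces $k_0$ by $-k_0$. On $E_M$ we have $\sqrt L|z|\to\infty$. By Lemma \ref{lem:radial}(d) we may delete from $w$ the modes with $n\le n_L$, where $n_L\to\infty$ slowly. So we may assume that $w$ is regular. Take $R\ge R_M$. By \eqref{approx} it suffices to show, for each small $\ep$, that
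\begin{equation}\label{nullI}
t^{-1}\int_{\Omega_M^+}|\cO_Iw|^2\to0
\end{equation}
for the $O(1)$ intervals $I$ meeting $E_M$. For these, $\rho_I\sim r_0t$ and $K_I\sim K$, and $J_I$ contains every $k=k_0+O(K)$ for large $L$.

Write $w=w'+w''$, where $w'$ is the part with $|k-k_0|\le M'K$. By \eqref{taylor}, on $\Omega_M^+$ we have
\[
|\cO_Iw'|\lesssim\rho_I^{-1/2}K^{1/2}\big(|\langle w,P_{K,k_0}g\rangle|+o(1)\big),\qquad\widehat g=1_{[-M',M']}e^{-iy_+\eta+is\eta^2/2}.
\]
These $g$ lie in a compact subset of $L^2$, so the bracket tends to zero uniformly. Since $t^{-1}\rho_I^{-1}|I|\sim1$, \eqref{nullI} holds for $w'$.

Next let $d=K^{-1/2}1_{\{|k-k_0|\le\delta'K\}}$, with $\delta'$ small in terms of $M$. By \eqref{taylor}, $|\cO_Id|\gtrsim\rho_I^{-1/2}K^{1/2}$ at the points of $\Omega_M^+$ with $z\in I$. Apply Lemma \ref{lem:bil} to $1_{J_I}w''$ and $d$, with parameter a small multiple of $M'$. The second term vanishes, and we get $t^{-1}\int_{\Omega_M^+}|\cO_Iw''|^2\lesssim1/M'$. Letting $M'\to\infty$ proves \eqref{nullI}.
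\end{proof}

\section{Comparison of the orbits}\label{sec:compare}

In this section $2<q\le10/3$, so that $0<a<1$.

\begin{lem}\label{lem:max}
For Schwartz $f$ and $|p|\le1$, we have $V_f(p)\le\max_\psi V_{e^{i\psi H_1}f}(i)$.
\end{lem}

\begin{proof}
Since $V_{e^{i\psi H_1}f}(i)=V_f(ie^{i\psi})$, we must show that $V=V_f$ attains its maximum on the unit circle. The function $\Phi_f$ is continuous, nonnegative and homogeneous of degree $-a$. As $a<1$, $V$ is continuous on the closed disc and depends continuously on $\Phi_f|_{\mathbb S^1}$ in the uniform norm. So we may replace $\Phi_f$ by a smooth positive function $\Phi$ of the same homogeneity.

For $|p|<\varrho$, the mean $\frac14\int\Phi(p+\varrho e^{i\tau})\,d\tau=\varrho^{-a}V(p/\varrho)$ is annihilated by Darboux's operator $(\varrho\partial_\varrho)^2-\varrho^2\Delta_p$. At $\varrho=1$ this says
\[
\Delta V=(a+p\cdot\nabla)^2V,\qquad|p|<1 .
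\]
At an interior maximum we would have $\operatorname{tr}\big((\mathrm{Id}-p\otimes p)\nabla^2V\big)=a^2V>0$. This is impossible, since $\nabla^2V\le0$ there.
\end{proof}

\begin{prop}\label{prop:ellipse}
If $\Gamma$ has type {\rm(C)} or {\rm(E)} and admissible scale, and $0\ne f\in\cH$, then
\[
\limsup\cN(\Gamma f)<\kappa_q\bB_q\|f\|^q .
\]
\end{prop}

\begin{proof}
By \eqref{lens}, $V_g(i)=\cV(g):=2^{-q/2}(\cJ(g)+\cJ(\bar g))$. The last expression makes sense for all $g\in L^2$. Write $g=g'+ig''$ with $g',g''$ real. Then
\[
|g_s|^q+|(\bar g)_s|^q\le\big(|g_s|^2+|(\bar g)_s|^2\big)^{q/2}=2^{q/2}\big(|g'_s|^2+|g''_s|^2\big)^{q/2}.
\]
If $g\ne0$, the inequality is strict on a set of positive measure, since $\int|g_s||(\bar g)_s|\to\|g\|^2$ as $s\to0$. Minkowski's inequality in $L^{q/2}$ gives
\begin{equation}\label{strictV}
\cV(g)<\bB_q\|g\|^q,\qquad g\ne0 .
\end{equation}
For $q=10/3$ the same holds for the functional $\cV_0\ge\cV$ defined with $\cJ_0$.

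Let $\mathcal S$ be the set of all $e^{i\psi H_1}f^\sigma$, where $\sigma=1$ if $q<10/3$ and $\sigma>0$ is arbitrary if $q=10/3$. Proposition \ref{prop:profile}(ii) and Lemma \ref{lem:max} give
\[
\limsup\cN(\Gamma f)\le\kappa_q\sup_{\mathcal S}\cV
\]
for $f\in\cD$. The $q$-th roots of both sides are bounded seminorms in $f$, so this holds for all $f$. If $q<10/3$, then $\mathcal S$ is compact, and \eqref{strictV} finishes the proof.

Let $q=10/3$. By the Iwasawa decomposition of $SL_2(\R)$, each element of $\mathcal S$ is a unimodular multiple of a dilate of $e^{iby^2/2}h$, with $b\in\R$ and $h=e^{i\psi'H_1}f$. If $f$ is Schwartz, then
\[
\|(e^{iby^2/2}h)_s\|_q^q=\Phi_h(1-bs+is)\lesssim|1-bs|^{-2/3},
\]
and so $\cV_0(e^{iby^2/2}h)\lesssim|b|^{-1/3}$. By density, for every $f\in L^2$ this quantity tends to zero as $|b|\to\infty$, uniformly in $\psi'$. Since $\cV_0$ is continuous and dilation invariant, it attains its supremum over $\mathcal S$. Now \eqref{strictV} for $\cV_0$ applies.
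\end{proof}

\begin{lem}\label{lem:BA}
For $q=10/3$ we have $\kappa_q\bB_q\le4\bA_q^q=\bC^q$.
\end{lem}

\begin{proof}
Let $f$ be real with $\widehat f\in C_c^\infty$, and put $\zeta=-s^2/(4\sigma^4)$. As $\sigma\to0$,
\[
\Ai(\zeta+\sigma^2\eta^2)=\sigma\sqrt{\frac2{\pi s}}\Big(\cos\Big(\frac{s^3}{12\sigma^6}-\frac\pi4-\frac{s\eta^2}2\Big)+o(1)\Big)
\]
locally uniformly in $s>0$ and $\eta$. Averaging the oscillation in $s$ gives
\[
\liminf_{\sigma\to0}\|\cA f^\sigma\|_q^q\ge\tfrac12(2/\pi)^{q/2}m_q\,\cJ_0(f)=\tfrac14\kappa_q\cJ_0(f).\qedhere
\]
\end{proof}

Evaluating $\cJ_0$ on a Gaussian gives the numerical bound stated in the introduction:
\[
\bC^{10/3}\ge\Big(\frac2\pi\Big)^{5/3}m_{10/3}\,\pi^{-1/3}\sqrt{\frac35}\;B\Big(\frac16,\frac16\Big)=1.1696\ldots,\qquad\bC>1.048 .
\]

\section{Proof of the asymptotic formula}\label{sec:asymp}

Proposition \ref{prop:profile}(ii), for type (A) if $q\ge10/3$ and type (B) if $q<10/3$, gives
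\[
\liminf_{\lambda\to\infty}\ \sup_{\|c\|=1}\cN(c)\ge\bC_q^q>0 .
\]
Let $\cN^*$ be the corresponding upper limit. Theorem \ref{thm:all} follows from the next proposition.

\begin{prop}\label{prop:one}
We have $\cN^*=\bC_q^q$. If $c$ is symmetric, $\|c\|=1$ and $\cN(c)\to\cN^*$, then along a subsequence and after rotations
\[
\|c-\Gamma f\|\to0
\]
for a real $f$ with $\|f\|=1$ and a frame $\Gamma$ of type {\rm(A)} or {\rm(B)}. The scale is interior if $q<10/3$, boundary if $q>10/3$, and boundary or intermediate if $q=10/3$.
\end{prop}

\begin{proof}
By \eqref{l2sum}, $\cN(c)\lesssim\sup_tb_t^{q-2}$. So $b_t\gtrsim1$ for some sequence $t$. By \eqref{decay}, a subsequence of it is comparable to an admissible scale. Proposition \ref{prop:conc} gives a frame $\Gamma$ in which $c$ has a profile $f\ne0$.

The remainder $w=c-\Gamma f$ has profile zero, and $\|w\|^2\to1-\|f\|^2$. Splitting the integral over $\Omega$ and $\Omega^c$ as in Proposition \ref{prop:profile}(i), and letting $\delta\to0$, we find $\cN(c)=\cN(\Gamma f)+\cN(w)+o(1)$. Hence
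\[
\cN^*\le\cN^*\big(\|f\|^q+(1-\|f\|^2)^{q/2}\big).
\]
Since $q>2$, this forces $\|f\|=1$. So $w\to0$ and $\cN(\Gamma f)\to\cN^*\ge\bC_q^q$.

Proposition \ref{prop:ellipse} and Lemma \ref{lem:BA} exclude the types (C) and (E). For the types (A) and (B), Proposition \ref{prop:profile}(ii) and Lemma \ref{lem:BA} give $\cN^*\le\bC_q^q$. If $q=10/3$, the interior scale is excluded because $\cJ(f)<\cJ_0(f)\le\bB_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
It suffices to argue along subsequences, so we may apply Proposition \ref{prop:one}. For the frames that occur when $q\ge10/3$, the sets $\Omega_M$ shrink to the point $(z,\theta)=(1,0)$. This point corresponds to $x/\sqrt\lambda=\pm e_1$. The two points receive equal mass, since $|u_\lambda|$ is even.
\end{proof}

\section{Completion of the proof}\label{sec:strict}

It remains to prove \eqref{strict}. Let $q=10/3$, and let $c$ be symmetric unit vectors that maximize $\cN$. By Proposition \ref{prop:one}, every sequence of eigenvalues has a subsequence along which, after rotations, $\|c-P_{K,0}f\|\to0$ with $\|f\|=1$. From now on put $t=L/K^2$ and $\eta=k/K$. Then
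\[
L^{-1/3}\lesssim t\to0,\qquad L\xi^2=\eta^2/t,\qquad\xi^2\lesssim t^2\eta^2 .
\]
It suffices to show that along this subsequence, for some $c_1>0$ and all large $L$,
\begin{equation}\label{goal}
\cN(c)\le\bC^q-c_1t^{1/3}.
\end{equation}

\subsection{Regularity of the maximizers}

\begin{lem}\label{lem:H2}
We have $\|\eta^2c\|\lesssim1$.
\end{lem}

\begin{proof}
Let $v=Uc$, $A=\|k^2c\|$ and $w=k^2c/A$. Let $\mu$ be the multiple of $dz\,d\theta$ for which $\cN(c)=\int|v|^q\,d\mu$. The Euler--Lagrange equation is $\cN(c)\langle c,d\rangle=\int|v|^{4/3}v\,Ud\,d\mu$ for symmetric $d$. Take $d=k^4c$ and integrate by parts twice in $\theta$, which is allowed because $|v|^{4/3}v$ is $C^2$. This gives
\[
A\lesssim\int\big(|v||v_{\theta\theta}|+|v_\theta|^2\big)\,|v|^{1/3}|Uw|\,d\mu .
\]
By \eqref{JLR} and $\|kc\|^2\le A$, the first factor has norm $O(A)$ in $L^{5/3}(\mu)$. Hence
\[
1\lesssim\int|v|^{5/6}|Uw|^{5/2}\,d\mu .
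\]
Suppose that $A/K^2\to\infty$ along a subsequence. Then $|\langle w,P_{K,0}g\rangle|\lesssim K^2/A\to0$ for $g\in\cD$, so $w$ has profile zero. By Proposition \ref{prop:profile}(i) and H\"older's inequality the last integral tends to zero, a contradiction.
\end{proof}

We now pass to a function on the line. Let $F^\flat=(2\pi)^{-1/2}\sum c_ke^{ik\theta}$. Choose an interval $\mathcal I$ of length $2\pi$ such that $|F^\flat|^2$ has mass $O(L^{-1/4})$ within distance $2L^{-1/4}$ of its ends. Let $0\le\psi\le1$ be a cutoff supported in $\mathcal I$, smooth at scale $L^{-1/4}$, which vanishes within distance $L^{-1/4}$ of the ends and equals one beyond distance $2L^{-1/4}$. Let $0\le\chi\le1$ be smooth and even, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Put
\[
K_1=Kt^{-3/16},\qquad F=\chi(D/K_1)(\psi F^\flat),
\]
where $D$ now acts in $\theta$. Then $F$ is real, $\|F\|\le1$ and $\|D^2F\|\lesssim K^2$.

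The sequence $\widehat F(k)$ differs from $c$ by $O(L^{-1/8}+t^{3/8})=o(t^{1/3})$ in $\ell^2$, and it also satisfies the bound of Lemma \ref{lem:H2}. So we may assume in \eqref{goal} that $c_k=\widehat F(k)$. Only $|k|\le K_1$ occurs from now on, and there
\[
\eta^2\le t^{-3/8},\qquad|\xi|\lesssim\min\big(t^{13/16},L^{-13/48}\big).
\]

We use three elementary facts about multipliers in $k$.

\smallskip\noindent(M1) Suppose that $\ell_k(z)$ is changed by a function of $L^q(dz)$ norm $O(t^{1/2}(1+\eta^2))$. By Bernstein's and Minkowski's inequalities, $\cN^{1/q}$ changes by
\[
O\big(L^{-1/10}K_1^{1/5}t^{1/2}\big)=O(t^{29/80})=o(t^{1/3}).
\]
The same holds for multipliers acting on $F$. We call such errors \emph{negligible}.

\smallskip\noindent(M2) Suppose that $|\partial_k^jm|\lesssim_jL^{1/6}(L^{-13/48}(1+T))^j$ on $|k|\le2K_1$ for all $j$. Integration by parts shows that $m(D)F$ is $O(L^{-\infty})$, with rapid decay, outside $\mathcal I$ if $T$ is bounded, and outside $3\mathcal I$ if $T\le t^{-1/2}$. By Poisson summation, up to $O(L^{-10})$ the norm $\|(2\pi)^{-1/2}\sum m(k)c_ke^{ik\theta}\|_{L^q(\T)}$ equals $\|m(D)F\|_q$ in the first case, and is at most $3\|m(D)F\|_q$ in the second.

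\smallskip\noindent(M3) Let $E$ be real with $|E''|\le M/K'^2$ on $|k|\le K'$, where $M\ge1$. Then $\chi(k/K')e^{iE(k)}$ has multiplier norm $O(M^{1/5})$ on $L^q(\T)$ and $L^{q'}(\T)$. Indeed, it splits into $O(M^{1/2})$ smooth pieces on which $E$ is essentially linear. So its norm on $L^1$ is $O(M^{1/2})$, and we interpolate with $L^2$.

\subsection{Comparison with the Stark equation}
For $Z\subset\R$ put
\[
\cN^\circ(Z)=\lambda^{1/3}L^{-2/3}\int_Z\|\ell_D^\circ(z)F\|_q^q\,dz .
\]
By scaling, $\cN^\circ(\R)\le4\bA_q^q=\bC^q$.

For the present range of $\xi$ we have $\xi^2\ll L^{-1/2}$. So $|p|\sim1+z$ for $L^{-1/2}\le1+z\le1$, and the error control integral over $1+z\ge L^{-1/2}$ is $O(L^{1/4})$. Thus \eqref{wkb} holds uniformly on this half-line. Insert it in the identity $1=\int(1+z)\ell_k^2\,dz$, which follows from \eqref{ode}. The region $1+z<L^{-1/2}$ contributes $O(L^{-1/2})$. The error term contributes $O(L^{-1/3})C_k^2$, and so does the oscillating part of $\tilde\ell_k^2$, by one integration by parts on $r-z\ge L^{-2/3}$. Since $\pi^{-1}\int_{-r}^r(1+z)Q^{-1/2}dz=1$, we obtain
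\[
C_k=1+O(L^{-1/3}).
\]

Parametrize $z<1$ by $z=(1-T^2)/(1+T^2)$ for $\ell_k$, and by $z=1-2T^2$ for $\ell_k^\circ$. Let $T_0=t^{2/3}$, and let $T_1$ be a large constant.

\smallskip\noindent\emph{The turning region.}
Put $\nu=2T_0^2/(1+T_0^2)\sim t^{4/3}$. On $z\ge1+\nu$ the modes $\ell_k$ are negligible by \eqref{wkb}. For $|z-1|\le\nu$, let $z^\circ$ be the point whose coordinate $\zeta$ equals the value of $X$ at $(z,\xi)=(z,0)$. By \eqref{langer}, $dz^\circ/dz=1+O(\nu)$ and
\[
X=\zeta(z^\circ)+k^2/K_*^2+O(L^{2/3}\xi^2\nu).
\]
Since $|\Ai'|\lesssim(L^{2/3}\nu)^{1/4}$ on the relevant range, \eqref{olver} gives
\[
|\ell_k(z)-\ell_k^\circ(z^\circ)|\lesssim t|Q|^{-1/4}+L\xi^2\nu^{5/4}\lesssim t|Q|^{-1/4}+t^{2/3}\eta^2 .
\]
This is negligible because $q<4$. The point $z=1-\nu$ corresponds to $z^\circ=1-2(T_0^\circ)^2$ with $T_0^\circ=T_0(1+O(\nu))$. Applying (M2) to $\ell_k^\circ$, we get
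\begin{equation}\label{near}
\cN(c;\{z\ge1-\nu\})\le\cN^\circ(\{z\ge1-2(T_0^\circ)^2\})+o(t^{1/3}).
\end{equation}

\smallskip\noindent\emph{The oscillatory region.}
For $T_0/2\le T\le t^{-3/5}$ put
\[
\omega=\frac L6\big((4T^2-\xi^2)^{3/2}-8T^3\big),\qquad E=\phi(z,k)-\phi(z,0)-\omega .
\]
By \eqref{wkb} and the asymptotics of $\Ai$,
\begin{align}
\ell_k&=\sqrt{2/\pi}\,\Big(\frac{2T}{1+T^2}\Big)^{-1/2}\Big(\cos\big(\phi(z,0)+\omega+E\big)+O\big(t^{2/3}(1+\eta^2)\big)\Big),\label{mid}\\
\ell_k^\circ&=\sqrt{2/\pi}\,(2T)^{-1/2}\Big(\cos\big(\tfrac43LT^3-\tfrac\pi4+\omega\big)+O\big(t^{2/3}(1+\eta^2)\big)\Big).\notag
\end{align}
Both error terms are negligible on this range. Next, \eqref{phase} gives
\[
-S_{\xi\xi}=\frac{2T^2-\xi^2(1+T^2)}{(1-\xi^2)\sqrt{4T^2-\xi^2(1+T^2)^2}},\qquad-\frac{\omega_{\xi\xi}}L=\frac{2T^2-\xi^2}{\sqrt{4T^2-\xi^2}} .
\]
Since $|\xi|\ll\min(T,1/T)$, these differ by $O(\xi^2(1+T)^3)$. As $E$ is even and vanishes at $\eta=0$,
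\begin{equation}\label{E}
|\partial_\eta^2E|\lesssim t(1+T)^3\eta^2,\qquad|E|\lesssim t(1+T)^3\eta^4 .
\end{equation}
For $T\le T_1$ we thus have $E=O(t^{5/8}\eta^2)$, which may be dropped from \eqref{mid}. The multiplier $e^{i\omega}$ satisfies the hypothesis of (M2).

Put $G_T=e^{i\omega(T,D)}F$ and $\Psi(T)=L^{-1/3}\|G_T\|_q^q$. Since $|\partial_T\omega|\lesssim\eta^2/t$,
\[
\|G_T\|_q\lesssim K^{1/5},\qquad\|\partial_TG_T\|_q\lesssim K_1^{1/5}/t,\qquad\Psi\lesssim t^{-1/3}.
\]
In both problems we now have to integrate $|\Re(e^{i\varphi}G_T)|^q$, where $\varphi'(T)=4LT^2(1+T^2)^{-2}$ for $\ell_k$ and $\varphi'(T)=4LT^2$ for $\ell_k^\circ$. Write
\[
|\Re(e^{i\varphi}G)|^q-m_q|G|^q=\partial_\varphi B(\varphi,G),
\]
with $B$ periodic in $\varphi$, $|B|\lesssim|G|^q$ and $|\nabla_GB|\lesssim|G|^{q-1}$. One integration by parts in $T$ shows that replacing the integrand by $m_q|G_T|^q$ costs
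\[
O\big(t^{-1/3}\,t^{-83/80}\,L^{-1}T_0^{-5/3}\big)=O(t^{1/2}).
\]
Replacing $T_0^\circ$ by $T_0$ costs $O(t^{-1/3}\nu)=O(t)$. Consequently
\begin{align*}
\cN(c;\{T_0\le T\le T_1\})&=\kappa_q\int_{T_0}^{T_1}T^{-\frac23}(1+T^2)^{-\frac13}\Psi\,dT+o(t^{1/3}),\\
\cN^\circ(\{T_0^\circ\le T\le t^{-1/2}\})&=\kappa_q\int_{T_0}^{t^{-1/2}}T^{-\frac23}\Psi\,dT+o(t^{1/3}).
\end{align*}
Put $\cG=\int_1^{t^{-1/2}}T^{-2/3}\Psi\,dT$. Combining the above with \eqref{near} and $\cN^\circ(\R)\le\bC^q$, we obtain
\begin{equation}\label{gain}
\cN(c)\le\bC^q-\kappa_q(1-2^{-1/3})\,\cG+\cN(c;\{T\ge T_1\})+o(t^{1/3}).
\end{equation}

We claim that
\begin{equation}\label{Glower}
\cG\gtrsim t^{1/3}.
\end{equation}
Take $g\in\cD$ close to $f$, and put $d_k=K^{-1/2}\widehat g(k/K)$. Then $|\langle c,d\rangle|\ge1/2$ for large $L$. For $1\le T\le2$, (M3) with $M\sim1/t$ gives $\|\sum d_ke^{i\omega+ik\theta}\|_{q'}\lesssim(tK)^{-1/5}$. By duality and (M2), $\|G_T\|_q\gtrsim(tK)^{1/5}$. That is, $\Psi(T)\gtrsim t^{1/3}$, which proves \eqref{Glower}.

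\subsection{The contribution near the origin}
By \eqref{gain} and \eqref{Glower}, the bound \eqref{goal} follows once we show that $\limsup\cN(c;\{T\ge T_1\})/\cG$ is arbitrarily small for large $T_1$.

Write $\fn(c;T',T'')=\cN(c;\{T'\le T\le T''\})^{1/q}$. Every eigenfunction satisfies
\[
\int_{|x|\le\varrho}|u|^2\lesssim\varrho\lambda^{-1/2}\|u\|_2^2 .
\]
To see this, split its expansion in the functions $h_n\otimes h_{N-n}$ according to whether $n\ge N/2$, and use $\int_{-\varrho}^\varrho h_n^2\lesssim\varrho n^{-1/2}$ for the larger index. Interpolating with \eqref{KT} for $p=6$ gives, for every sequence $w$,
\begin{equation}\label{crude}
\fn(w;T,\infty)\lesssim T^{-1/5}\|w\|,\qquad T\ge1 .
\end{equation}

Let $0<\delta<1/2$ and $T_1\le T\le\delta t^{-1/2}$. Put $R=(tT^2)^{-1/8}$, and split $c$ by the cutoff $\chi(k/RK)$. The high-frequency part has norm $O(R^{-2})$ by Lemma \ref{lem:H2}, and we apply \eqref{crude} to it. For the low-frequency part we use \eqref{mid}, remove $e^{iE}$ by \eqref{E} and (M3) with $M\sim1+tT^3R^4$, and apply (M2). This gives
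\begin{align*}
\fn(c;T,2T)&\lesssim T^{-1/5}(1+tT^3R^4)^{1/5}\,\cG^{1/q}+T^{-1/5}R^{-2}+t^{29/80}\\
&\lesssim\big(T^{-1/5}+(tT^2)^{1/10}\big)\cG^{1/q}+(tT^2)^{3/20}t^{1/10}+t^{29/80},
\end{align*}
with constants independent of $T_1$ and $\delta$. Summing over dyadic $T$ and using \eqref{Glower},
\begin{equation}\label{inner1}
\fn(c;T_1,\delta t^{-1/2})\lesssim\big(T_1^{-1/5}+\delta^{1/5}+o(1)\big)\cG^{1/q}.
\end{equation}

For the remaining region take $g\in\cD$ and $d_k=K^{-1/2}\widehat g(k/K)$ as before. If $1\le T\le t^{-3/5}$, then $KT\lesssim L$, and $|\phi_{kk}|\sim T/L$ on the support of $d$. Van der Corput's estimate for exponential sums and summation by parts give
\[
\Big|\sum_kd_ke^{i\phi(z,k)+ik\theta}\Big|\lesssim\Big(\frac L{KT}\Big)^{1/2}.
\]
By Parseval's identity, the $q$-th power of the $L^q(\T)$ norm of this sum is then $O(L^{1/3}t^{1/3}T^{-2/3})$. Hence \eqref{mid} and (M1) yield $\fn(d;\delta t^{-1/2},t^{-3/5})=o(t^{1/10})$. Also $\fn(d;t^{-3/5},\infty)\lesssim t^{3/25}$ by \eqref{crude}. Applying \eqref{crude} to $c-d$, we get
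\[
\limsup\,t^{-1/10}\,\fn(c;\delta t^{-1/2},\infty)\lesssim\delta^{-1/5}\|f-g\| .
\]
Since $g\in\cD$ is arbitrary, $\fn(c;\delta t^{-1/2},\infty)=o(t^{1/10})=o(\cG^{1/q})$.

Together with \eqref{inner1}, for small $\delta$ and large $T_1$, this gives the required bound on $\cN(c;\{T\ge T_1\})$. Thus \eqref{goal} holds. Since $t^{1/3}\gtrsim\lambda^{-1/9}$, we obtain \eqref{strict}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
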